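\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\diam}{diam}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{Three Commuting Contractive Operators: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finitely many maps of a metric space form a $\lambda$-contractive family if each
distance is shrunk by a factor $\lambda$ by at least one of them. Mili\'cevi\'c
showed that three commuting continuous maps of a complete metric space have a
common fixed point if they form such a family with $\lambda<10^{-23}$. We give a
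short, self-contained proof of this theorem, which works for all
$\lambda\le 10^{-3}$.
\end{abstract}

\section{Introduction}

Throughout, $(X,d)$ is a non-empty complete metric space, and an \emph{operator}
is a continuous map from $X$ to itself. For $\lambda\in(0,1)$, operators
$f_1,\dots,f_n$ form a \emph{$\lambda$-contractive family} if
\[
\min_i d(f_i(x),f_i(y))\le\lambda d(x,y)\qquad\text{for all }x,y\in X.
\]
For $n=1$ this is the hypothesis of Banach's fixed point theorem~\cite{Banach}.
Stein~\cite{Stein} conjectured that in general some composition of the $f_i$ has
a fixed point. Austin~\cite{Austin} found a counterexample, and
Mili\'cevi\'c~\cite{Compact} found a compact one. The known positive results
concern maps that commute. The case $\{f,f^2,\dots,f^n\}$ is the Generalized
Banach Contraction Theorem~\cite{Arva,MS}. Austin proved the case $n=2$ of the
following statement and conjectured the rest.

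\begin{conjecture}[\cite{Austin}]\label{conj}
For every $n$ and every $\lambda\in(0,1)$, a $\lambda$-contractive family of $n$
commuting operators has a common fixed point.
\end{conjecture}

The main theorem of Mili\'cevi\'c~\cite{Mil} is the case $n=3$,
$\lambda<10^{-23}$. We know of no other proof of it. Here we prove it with a
larger constant.

\begin{theorem}\label{main}
Let $f_1,f_2,f_3$ be commuting operators on a complete metric space which form a
$\lambda$-contractive family with $\lambda\le10^{-3}$. Then they have a common
fixed point.
\end{theorem}

The argument of~\cite{Mil} occupies most of a 48-page paper. It classifies the
ways in which the pairs around a point can be contracted into twenty-four
diagrams, and eliminates them in several rounds, with a new constant each time.
We replace this by one dichotomy, applied to one ball.

No outside result is used in the proof, but several ideas are borrowed. The
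function $\rho$, the use of $2$-way sets and the integer grid come
from~\cite{Mil}. Lemma~\ref{basic} is taken in substance from~\cite{Austin}
and~\cite{Mil}, and the two lemmas of Section~4 are adapted
from~\cite[Propositions 5.6 and 5.7]{Mil}. Our dichotomy is a metric version of
the description of pairwise intersecting triples in~\cite[Section~2.1]{Cover}.
Pokrovskiy~\cite{Pok} gives a general method for passing from such descriptions
to metric ones. What is new here is the way the two alternatives are ruled out.

\section{Main goal and notation}

We may take $\lambda=10^{-3}$. Subscripts on a variable point denote images, so
$y_1=f_1(y)$, $y_{12}=f_1f_2(y)$, and so on; their order is irrelevant. When
$i,j,k$ appear together they are $1,2,3$ in some order. We say that $k$
\emph{contracts} the pair $y,z$ if $d(y_k,z_k)\le\lambda d(y,z)$. The points
$y_1,y_2,y_3$ are the \emph{neighbours} of $y$, and we put
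\[
N(y)=\{y_1,y_2,y_3\},\qquad T(y)=\{y\}\cup N(y),\qquad \rho(y)=\max_k d(y,y_k).
\]
Commutativity gives $T(y_k)=f_k(T(y))$. A set is \emph{invariant} if it is
non-empty and all three operators map it into itself. The closed ball with centre
$y$ and radius $r$ is $B(y,r)$.

\begin{lemma}\label{basic}
\textup{(a)} For all $y,z\in X$ we have $(1-\lambda)d(y,z)\le\rho(y)+\rho(z)$.

\textup{(b)} If $\inf\rho=0$, then there is a common fixed point.

\textup{(c)} If one of the operators has a fixed point, then there is a common
fixed point.
\end{lemma}

\begin{proof}
If $k$ contracts $y,z$, then $d(y,z)\le\rho(y)+\lambda d(y,z)+\rho(z)$, which
is~(a). By~(a), any sequence along which $\rho\to0$ is Cauchy, and continuity
gives~(b). For~(c), suppose that $y_1=y$. Then $f_1$ fixes each point of
$T(y)=\{y,y_2,y_3\}$, so each of the three pairs in this set is contracted by $2$
or $3$. Some $k$ contracts two of them, whence
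$\diam T(y_k)\le2\lambda\diam T(y)$. Since $f_1$ fixes $y_k$ too, we can iterate
and apply~(b).
\end{proof}

Thus Theorem~\ref{main} reduces to the following statement.

\begin{proposition}\label{goal}
One of $f_1,f_2,f_3$ has a fixed point.
\end{proposition}

From now until the end of Section~7 we assume that this is false. Then
$\inf\rho>0$, so the diameters of invariant sets have a positive infimum. If that
infimum is finite, we replace $X$ by the closure of an invariant set whose
diameter is at most twice the infimum. In either case, allowing infinite
diameters, we now have
\begin{equation}\label{minimal}
\diam X\le2\diam Y\qquad\text{for every invariant set }Y.
\end{equation}
Next we rescale the metric so that $\inf\rho=1$, and fix the notation
\[
x\in X\text{ with }\rho(x)\le2,\qquad B=B(x,4),\qquad \eps=16\lambda=0.016.
\]
Note that $\diam T(y)\ge1$ for every $y$.

\section{Overview of the proof of Proposition~\ref{goal}}

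For any two points $y,z\in B$, the triples $(y_1,y_2,y_3)$ and $(z_1,z_2,z_3)$
almost agree in some coordinate. On the other hand, no coordinate is almost
constant on $B$, because $f_k(B)$ contains $T(x_k)$. This leaves two
possibilities. Either every triple almost agrees with one fixed triple in two of
the three places, or there are essentially four triples, arranged like the binary
words $000,011,101,110$.

The first possibility is excluded in Section~5. Apart from a few points close to
$x$, the only input is a fact from Section~4: there is no small set in $B$ that
contains two neighbours of each of its points.

In Section~6 we show that the second possibility splits an orbit into two distant
clusters, with an even number of the neighbours of each point in the second
cluster. This is the rule that defines Ledrappier's shift~\cite{Led}. The rule
tells us which operator contracts which pair, and in Section~7 we use this to
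make a cluster, or a part of one, converge to a fixed point.

\section{Properties of $2$-way sets}

A non-empty set $S\subset X$ is \emph{$2$-way} if for each $s\in S$ we have
$s_k\in S$ for at least two values of $k$. (In~\cite{Mil} exactly two are
required.) A \emph{quarter-plane} is a non-empty set that two of the operators
map into itself.

\begin{lemma}\label{rigid}
If $S$ is $2$-way and $\rho(s)>2\diam S$ for all $s\in S$, then $S$ contains a
quarter-plane.
\end{lemma}

\begin{proof}
Suppose not. We shall find a $2$-way subset of diameter at most
$6\lambda\diam S$. This subset satisfies the same assumptions, so we obtain
nested $2$-way sets with diameters tending to $0$. They converge to a point, and
by continuity one of the operators fixes it, a contradiction.

Each $s\in S$ has exactly one index $i$ with $s_i\notin S$, which we call its
\emph{type}. If $s$ has type $i$ and $t$ has type $j$, then
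$d(s_i,t_i)\ge\rho(s)-\diam S>\diam S$. So $i$ does not contract $s,t$. Neither
does $j$, so $k$ does. Hence, if types $i$ and $j$ both occur, the set
$S_k=\{s_k:s\in S\}\cap S$ has diameter at most $2\lambda\diam S$.

At least two types occur, as $S$ is not a quarter-plane. If only $i$ and $j$
occur, then $S_k=f_k(S)$ is the required $2$-way subset. If all three occur, we
take $S_1\cup S_2\cup S_3$, which is $2$-way. It suffices to check that each of
these three sets meets another one.

Suppose, say, that $S_3$ misses $S_1\cup S_2$. Take $s$ of type $2$. Then
$s_1,s_3\in S$, so $s_{13}\notin S$, and therefore $s_{12},s_{23},s_{33}\in S$.
In the same way $s_{233}\notin S$, so $s_{123}\in S$. But then
$s_{123}=f_3(s_{12})=f_1(s_{23})$ lies in $S_3\cap S_1$.
\end{proof}

\begin{lemma}\label{no2way}
The ball $B$ contains no $2$-way set of diameter at most $1/3$.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{rigid} gives a quarter-plane $S\subset B$ with
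$\diam S\le1/3$, preserved by $f_1$ and $f_2$, say. Then $\rho(z)=d(z,z_3)$ for
$z\in S$. Let $m=\inf_S\rho\ge1$ and choose $y\in S$ with $\rho(y)\le2m$. Every
$z\in S$ has $d(z,y_3)\le3m$. If some $i\in\{1,2\}$ contracted $z,y_3$, we would
get
\[
\rho(y_i)=d(y_i,y_{i3})\le d(y_i,z_i)+d(z_i,y_{i3})\le1/3+3\lambda m<m.
\]
So $d(z_3,y_{33})\le3\lambda m$ for all $z\in S$. Taking $z=y,y_1,y_2$ gives
$\rho(y_3)\le6\lambda m$. By Lemma~\ref{basic}(a),
\[
m\le d(y,x)+d(x,y_3)\le4+(2+6\lambda m)/(1-\lambda).
\]
Hence $m<7$ and $\rho(y_3)<1$, which is impossible.
\end{proof}

\section{Finite contractive structures}

In this section and the next, $p_1,p_2,p_3,q_1,q_2,q_3$ are six points, and their
subscripts are merely labels. We write $P_k=B(p_k,\eps)$ and $Q_k=B(q_k,\eps)$.
The \emph{even triples} are
\[
(p_1,p_2,p_3),\quad(p_1,q_2,q_3),\quad(q_1,p_2,q_3),\quad(q_1,q_2,p_3).
\]

\begin{lemma}\label{dich}
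The six points can be chosen so that $d(p_k,q_k)\ge1/4$ for all $k$ and one of
the following holds.
\begin{itemize}
\item[\textup{(M)}] Every $y\in B$ has $y_k\in P_k$ for at least two values of
$k$.
\item[\textup{(E)}] Each even triple is within $8\lambda$, in every coordinate,
of $(u_1,u_2,u_3)$ for some $u\in B$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the pseudometrics $d_k(u,v)=d(u_k,v_k)$ on $B$. Every pair has
$d_k\le8\lambda$ for some $k$. For every $k$, some pair in $T(x)$ has $d_k\ge1$.

First, some pair has both $d_1\ge1/3$ and $d_2\ge1/3$. If not, take $a,b$ with
$d_1(a,b)\ge1$. Then $d_2(a,b)<1/3$. Every point is at $d_1$-distance at least
$1/2$ from $a$ or $b$, and so at $d_2$-distance less than $1/3$ from that point.
This makes all $d_2$-distances less than $1$, which is false.

Add to such a pair a third point at $d_3$-distance at least $1/2$ from one of its
members. The three points have $d_k$-diameter at least $1/3$ for every $k$, so no
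$k$ contracts two of their three pairs. We can therefore name them $u^1,u^2,u^3$
so that $k$ contracts $u^i,u^j$. Let $q_k=f_k(u^k)$, and let $p_k$ be either of
$f_k(u^i)$ and $f_k(u^j)$. Then $d(p_k,q_k)\ge1/3-8\lambda>1/4$.

Let $y\in B$. Suppose that for some $i$ the pair $y,u^i$ is contracted by an
index $k\ne i$. Then $y_k\in P_k$. So $y_k$ is not within $8\lambda$ of $q_k$,
and the pair $y,u^k$ is contracted by some $l\ne k$. Thus $y_l\in P_l$ as well.
If this happens for every $y\in B$, we have~(M). Otherwise there is $y\in B$ such
that $i$ contracts $y,u^i$ for every $i$. The points $y,u^1,u^2,u^3$ then
give~(E), after the letters $p$ and $q$ are interchanged.
\end{proof}

\begin{proposition}\label{noM}
Alternative \textup{(M)} does not hold.
\end{proposition}

\begin{proof}
Assume~(M). Call $y$ \emph{good} if $T(y)\subset B$; in particular $x$ is good.
Call two of $p_1,p_2,p_3$ \emph{close} if their distance is at most $1/10$.

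\medskip
\emph{Case 1. At least two pairs are close.} The set $P_1\cup P_2\cup P_3$ has
diameter less than $1/3$ and contains a neighbour of $x$. So it lies in $B$, and
it is $2$-way by~(M). This contradicts Lemma~\ref{no2way}.

\medskip
\emph{Case 2. Exactly one pair is close, say $p_1,p_2$.} The set $P=P_1\cup P_2$
has diameter less than $1$ and misses $P_3$. It contains $x_1$ or $x_2$, so it
lies in $B$. Each $y\in B$ fails at most one of the three conditions
\[
y_1\in P,\qquad y_2\in P,\qquad y_3\in P_3.
\]

Let $y$ be good. Then $y_{12}\in P$. Otherwise $y_1$ and $y_2$ would each fail
one of the first two conditions, so $y_{13},y_{23}\in P_3$, and $y_3$ would fail
two conditions. Now $T(y_1)\not\subset P$, so one of $y_1,y_{11},y_{13}$ lies
outside $P$, and $y_{11}\notin P$ forces $y_{13}\in P_3$. Hence $y$ or $y_3$
fails the first condition. Likewise $y$ or $y_3$ fails the second. So $y$ fails
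one of these two conditions and $y_3$ fails the other. In particular,
$y_3\in P_3$ \emph{for every good $y$}.

By symmetry we may assume that $x_3$ fails the second condition. Then
$x_{13}\in P$, so $x_1$ fails the third, and $N(x_1)\subset P$. Thus $y=x_1$ is a
good point with $y_3\notin P_3$, a contradiction.

\medskip
\emph{Case 3. No pair is close.} Now $P_1,P_2,P_3$ are disjoint. We may assume
that $x_1\in P_1$ and $x_2\in P_2$, so $P_1\cup P_2\subset B$. Say that $y$ has
\emph{address} $abc$ if $y_1\in P_a$, $y_2\in P_b$ and $y_3\in P_c$, and that $y$
\emph{deviates at} $k$ if $y_k\notin P_k$.

Let $y$ be good and $i\ne j$. Since $y_{ij}\notin P_i\cap P_j$, either $y_i$
deviates at $j$ or $y_j$ deviates at $i$. Each of $y_1,y_2,y_3$ deviates at most
once, so these three deviations are arranged cyclically and there are no others.
Hence the addresses of $y_1,y_2,y_3$ are
\[
\text{(I)}\quad113,\ 122,\ 323\qquad\text{or}\qquad\text{(II)}\quad121,\ 223,\ 133.
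\]
Interchanging the indices $1$ and $2$ if necessary, let $x$ have pattern~(I).
Then $x_2$ is good, and either pattern for $x_2$ gives $x_{112}\in P_1$. So the
point $x_{11}\in B$ deviates at $2$, and therefore $x_{113}\in P_3$.

Put $D=\min\{d(p_1,p_3),d(p_2,p_3)\}>1/10$ and $Z=B(p_3,D/2)$. As $\eps<D/6$, the
set $Z$ contains $P_3$ and is more than $D/3$ away from $P_1\cup P_2$. A point of
$P_3$ and a point of $B$ are at most $\eps+D+8<100D$ apart, so some operator
brings them within $D/10$. We claim that
\begin{equation}\label{star}
\text{no }z\in P_3\text{ has both }z_1\in Z\text{ and }z_2\in Z.
\end{equation}
Indeed, $x_{11},x_{12},x_{22}\in P_1\cup P_2$, so such a $z$ could be contracted
with $x_1$, and with $x_2$, only by $3$. This would give
$d(x_{13},x_{23})\le D/5$, although $x_{13}\in P_3$ and $x_{23}\in P_2$.

If $x_2$ has pattern~(I), then $x_{123}\in P_3$, and $z=x_{13}$
violates~\eqref{star}. If $x_2$ has pattern~(II), then $x_{123}\in P_1$ and
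$x_{223},x_{233}\in P_3$. Now neither $1$ nor $2$ contracts the pair
$x_{13}\in P_3$, $x_{23}\in B$. Hence $d(x_{133},x_{233})\le D/10$, and
$z=x_{33}$ violates~\eqref{star}.
\end{proof}

\section{Existence of a parity colouring}

We now know that~(E) holds. It gives information about all points of $X$, with an
error that grows with the distance from $x$. Put $\eta(y)=\lambda(d(x,y)+12)$.

\begin{lemma}\label{even}
Let $y\in X$.

\textup{(a)} If $d(p_l,q_l)>2\eta(y)$ for $l=i,j$, then $y_k$ is within $\eta(y)$
of $p_k$ or $q_k$.

\textup{(b)} If $d(p_l,q_l)>2\eta(y)$ for all $l$, then $(y_1,y_2,y_3)$ is within
$\eta(y)$ of an even triple in every coordinate.
\end{lemma}

\begin{proof}
Contract $y$ with each of the four points given by~(E). We find that each even
triple \emph{matches} $y$ somewhere, meaning that for some $l$ its $l$th entry is
within $\eta(y)$ of $y_l$. For~(a), choose entries in positions $i$ and $j$ that
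do not match, and complete them to an even triple. Its $k$th entry must match.
For~(b), exactly one of $p_l,q_l$ matches for each $l$, by~(a). The triple of
non-matching entries cannot be even, so the triple of matching entries is even.
\end{proof}

For $y\in B$ we have $\eta(y)\le\eps$. So $y_k\in P_k\cup Q_k$ for every $k$, and
$y_k\in Q_k$ for an even number of indices. Interchanging $p_k$ and $q_k$ for two
values of $k$ if necessary, we may assume that $x_k\in P_k$ for all $k$. In
particular $d(x,p_k)\le2+\eps$.

\begin{lemma}\label{scale}
There is $R\ge3$ such that $p_k,q_k\in B(x,R)$ and $d(p_k,q_k)\ge R/16$ for
all~$k$.
\end{lemma}

\begin{proof}
Choose $r\in[3,4]$ differing by more than $1/10$ from each $d(x,q_k)$, and let
$B'=B(x,r)$. This ball contains every $P_k$. Call $k$ \emph{near} if
$Q_k\subset B'$, in which case $f_k(B')\subset B'$. Otherwise $Q_k$ misses $B'$,
and we call $k$ \emph{far}. If no index is far, take $R=4$.

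Suppose that only $1$ is far. The quarter-plane $\{f_2^mf_3^n(x_1):m,n\ge0\}$
lies in both $B'$ and $f_1(B')$, and hence in $P_1$. This contradicts
Lemma~\ref{no2way}.

Suppose that only $1$ and $2$ are far, with $d(x,q_1)\ge d(x,q_2)=t$, so that
$t>r+1/10$. Let $y\in B'$. Since $y_3\in B'$, we have $y_{23}\in P_2\cup Q_2$. We
claim that $y_{23}\in P_2$. If $y_2\in P_2$, this holds because $y_{23}\in B'$.
If $y_2\in Q_2$, then $\eta(y_2)\le5\lambda t$, whereas
$d(p_l,q_l)\ge t-2-\eps>t/4$ for $l=1,2$. By Lemma~\ref{even}(a), $y_{23}$ is
within $5\lambda t$ of $p_3$ or $q_3$. So
$d(x,y_{23})\le r+5\lambda t<t-\eps$, and $y_{23}\notin Q_2$. The claim gives
$T(x_{23})=f_2f_3(T(x))\subset P_2$, which is impossible.

Finally, suppose that all indices are far, and fix $j$. As
$T(x_j)\not\subset P_j$, some neighbour of $x_j$ lies in $Q_j$, and so outside
$B'$. By parity, two neighbours of $x_j$ lie outside $B'$. One of them is
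$x_{ij}$ with $i\ne j$, and it belongs to $Q_i\cap Q_j$. Thus each $Q_j$ meets
another, and the points $q_k$ are within $4\eps$ of one another. With
$R=\max_kd(x,q_k)$ we get $d(p_k,q_k)\ge R-2-5\eps\ge R/16$.
\end{proof}

\begin{proposition}\label{colouring}
There are an invariant set $O$, a colouring $c\colon O\to\{0,1\}$ and a number
$\Delta>0$ with the following properties.
\begin{itemize}
\item[\textup{(i)}] Points of equal colour are at distance at most $\Delta$, and
points of different colours are at distance more than $2\Delta$.
\item[\textup{(ii)}] For all $y\in O$, the sum $c(y_1)+c(y_2)+c(y_3)$ is even.
\item[\textup{(iii)}] No invariant subset of $O$ is monochromatic.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\gamma=6\lambda R$ and $\Delta=2\gamma$, and note that $R/16>6\gamma$. On
$B(x,2R)$ we have $\eta\le\gamma$, so Lemma~\ref{even}(b) applies there and shows
that this ball is invariant. Let $O$ be its image under $f_1f_2f_3$. For each
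$k$, a point $y\in O$ is within $\gamma$ of exactly one of $p_k,q_k$. Put
$c_k(y)=0$ in the first case and $c_k(y)=1$ in the second. Each $c_k$
satisfies~(i), and $c_1(y_1)+c_2(y_2)+c_3(y_3)$ is always even.

By~(i), the three colourings define the same partition of $O$, so they differ by
constants modulo $2$. Hence $c_1(y_1)+c_1(y_2)+c_1(y_3)$ has constant parity, and
either $c=c_1$ or $c=1-c_1$ satisfies~(ii). A monochromatic invariant set would
give $R/16\le\diam X\le2\Delta=4\gamma$ by~\eqref{minimal}, so~(iii) holds.
\end{proof}

\section{Final contradiction}

Fix a point $o\in O$. We pull the distance and the colouring back to the grid
$\Gamma=\mathbb N_0^3$ along the map $(l,m,n)\mapsto f_1^lf_2^mf_3^n(o)$. Thus
$y_k=y+e_k$, where $e_1,e_2,e_3$ is the standard basis. Let $A$ and $W$ be the
sets of grid points of colours $0$ and $1$.

A \emph{cone} is a set $y+\Gamma$; any two cones contain a common cone. A set
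\emph{persists} if it meets every cone, and a statement holds \emph{eventually}
if it holds throughout some cone. By~(iii), both $A$ and $W$ persist. Persistence
survives translation, and if a finite union persists, then so does one of its
terms. We always work far enough inside $\Gamma$ that the subtractions below make
sense. Define
\[
\delta(Y)=\inf\{\diam(Y\cap K):K\text{ is a cone}\}.
\]
Two sets are \emph{linked} if their intersection persists. If finitely many sets
form a connected graph under this relation, then $\delta$ of their union is at
most the sum of their values of $\delta$.

If $Y$ is linked to $Y+e_k$ and $\delta(Y)=0$, then points $y$ with $y,y_k\in Y$,
chosen in deeper and deeper cones, converge in $X$ to a fixed point of $f_k$.
Hence
\begin{equation}\label{positive}
\delta(Y)>0\quad\text{whenever $Y$ is linked to $Y+e_k$ for some $k$.}
\end{equation}
Every point has a neighbour in $A$, so $\sigma=\max\{\delta(A),\delta(W)\}$ is
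positive. It is finite by~(i).

\medskip
\emph{Types.} The \emph{word} of $y$ is $(c(y_1),c(y_2),c(y_3))$. We say that $y$
has \emph{type} $0,1,2,3$ if its word is $000,011,101,110$ respectively. A
\emph{triangle} is a set $N(z)$. In every triangle both the colours and the words
sum to zero modulo $2$. The \emph{parents} of $y$ are the points $y-e_k$, and any
two of them lie in a common triangle. The \emph{$k$-mates} of $y$ are the other
two points $y_i-e_k$ and $y_j-e_k$ of the triangle $N(y-e_k)$. The $k$th letters
of their words are $c(y_i)$ and $c(y_j)$. This gives three rules.
\begin{itemize}
\item[(R1)] The $k$-mates of $y$ have equal colours if $y\in A$, and different
colours if $y\in W$.
\item[(R2)] If $y$ has type $k$, then its $k$-mates have types $i$ and $j$.
\item[(R3)] If $y$ has type $0$, then its $k$-mates have the same type, which is
$0$ or $k$.
\end{itemize}
Since $W$ persists, some non-zero type persists, and by~(R2) all three do. By
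(R1) and~(R2), if one non-zero type persists in $W$, then at least two do.

An \emph{orphan} is a point with no parent in $A$. \emph{A triangle contains at
most one orphan}: if $z_i$ and $z_j$ were orphans, then the whole triangle
$N(z-e_k)$ would lie in $W$.

\medskip
\emph{Cells.} For a monochromatic set $Y$ and $C\in\{A,W\}$, define the
\emph{cell} $C_k(Y)=C\cap(Y+e_k)$. The points of $Y$ that contribute to $A_k(Y)$
are those of types $0$ and $k$. The points that contribute to $W_k(Y)$ are those
of types $i$ and $j$. Call a cell \emph{tight} if both of its contributing types
persist in $Y$. Words of these two types differ in positions $i$ and $j$, so
by~(i) two points of $Y$, one of each type, can be contracted only by $k$.
Therefore
\begin{equation}\label{tight}
\delta(C_k(Y))\le2\lambda\delta(Y)\qquad\text{if $C_k(Y)$ is tight.}
\end{equation}

We finish by considering which types persist in $W$. Up to symmetry there are
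four cases.

\medskip
\emph{Case 1. Type $0$ does not persist in $W$.} For a suitable cone $K$, the
image of $W\cap K$ in $X$ is $2$-way. Its diameter is at most $\Delta$, and
$\rho>2\Delta$ on it. By Lemma~\ref{rigid}, $W$ contains a set
$y+\mathbb N_0e_i+\mathbb N_0e_j$. By~(ii), the translate of this set by $e_k$
lies in $A$, and inductively so do all further translates by $e_k$. So $A$
contains a cone, although $W$ persists.

\medskip
\emph{Case 2. All four types persist in $W$.} All the cells $C_k(W)$ are tight.
Fix $C\in\{A,W\}$. For each $k$, the points $y\in W$ with $y_i,y_j\in C$ persist.
For such $y$, rule~(R1) puts one of $y_i,y_j$ in $C_k(W)$ and the other in
$C_k(A)$. Hence each of $C_k(W)$ and $C_k(A)$ is linked to $C_i(W)$ or $C_j(W)$.
So the three cells $C_k(W)$ form a connected family, and each $C_k(A)$ is linked
to one of them.

We check that the tight cells among these six eventually cover $C$. A point
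$y\in C$ outside all the $C_k(W)$ has all its parents in $A$, so it lies in every
$C_k(A)$. If such points persist, then one of the cells $C_k(A)$ is tight, for
the following reasons.
\begin{itemize}
\item If $C=W$, then $y-e_k$ has type $i$ or $j$ for each $k$. So two non-zero
types persist in $A$.
\item If $C=A$, write $y=z_{123}$. Each $z_k$ has two neighbours in $A$, and so
has type $0$. At least one $z_k$ lies in $A$, so type $0$ persists in $A$. Some
non-zero type also persists in $A$, since $A$ contains no cone.
\end{itemize}
By~\eqref{tight}, $\delta(C)\le12\lambda\sigma$ for both choices of $C$,
contradicting $\sigma>0$.

\medskip
\emph{Case 3. Exactly the types $0,1,2$ persist in $W$.} Eventually each point
$y$ of type $3$ lies in $A$, and then its $3$-mates have equal colours and types
$1$ and $2$.

Suppose first that these mates eventually lie in $W$, so that $y-e_3$ has type
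$3$ too. Let $H\subset W$ consist of the points $y_1,y_2$ with $y$ of type $3$.
The mates belong to $H$. So the cell $W_3(H)$ is tight, and eventually
$H\subset W_3(H)$. Then~\eqref{tight} gives $\delta(H)=0$,
contradicting~\eqref{positive}.

Hence the points $y\in A$ of type $3$ whose $3$-mates lie in $A$ persist. So
types $1,2,3$ persist in $A$. Moreover, the points $y_1$ and $y_2$ link $W_3(A)$
to $W_1(A)$ and to $W_2(A)$.

Next take $y\in W$ of type $0$, and write $y=z_3$. One of its $3$-mates $z_1,z_2$
lies in $W$ and the other in $A$. By~(R3), both eventually have type $0$. So type
$0$ persists in $A$, and $z_{lm}\in A$ for all $l,m$. For $i\ne j$, the point
$z_{ij}$ has a neighbour $z_{ijl}\in A$, and this neighbour lies in
$A_i(A)\cap A_j(A)$.

Thus, for each $C\in\{A,W\}$, the three cells $C_k(A)$ are tight and form a
connected family. They cover all of $C$ except its orphans. If orphans $y$
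persist in $C$, one more tight cell covers them.
\begin{itemize}
\item If $C=W$, the cell is $W_3(W)$. The parent $y-e_1$ eventually has type $2$,
so this cell also contains $y_3-e_1$.
\item If $C=A$, the cell is $A_1(W)$. The parent $y-e_3$ eventually has type $0$,
so this cell also contains $y_1-e_3$.
\end{itemize}
In both cases the second point shares a triangle with $y$, so it is not an
orphan. The new cell is therefore linked to some $C_k(A)$. Hence
$\delta(C)\le8\lambda\sigma$ for both choices of $C$, again a contradiction.

\medskip
\emph{Case 4. Only type $0$ persists in $W$.} We work in a cone in which all
points of $W$ have type $0$. Let $Y$ be the set of points of $A$ that are not
orphans.

\emph{Eventually $Y$ is covered by the three cells $A_k(Y)$.} A point $y\in Y$
has a parent $u\in A$. If $u$ is an orphan, let $v$ be another parent of $y$. The
triangle containing $u$ and $v$ is $N(w)$ for a parent $w$ of $u$, and $w\in W$.
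So $v\in A$, and $v$ is not an orphan.

\emph{Types $1,2,3$ persist in $Y$.} By symmetry we consider type $3$, which
persists in $A$. Suppose that a point $z_{12}$ of type $3$ is an orphan. Then
$z_1,z_2\in W$, so $z_3\in A$ and $z_{33}$ is not an orphan. Neither are $z_{11}$
and $z_{22}$, since they share triangles with $z_{12}$. As $z_{112},z_{122}\in W$,
the type of $z_{11}$ is $1$ or $3$, and that of $z_{22}$ is $2$ or $3$. Adding
the relations for the three triangles $N(z_k)$ shows that the words of
$z_{11},z_{22},z_{33}$ sum to zero. So one of these three points has type $3$,
and it lies in $Y$.

\emph{The cells $A_k(Y)$ are tight and form a connected family.} Let $y\in Y$
have type $k$. Then $y_k\in Y$. The points $y_i,y_j\in W$ have type $0$, so $y_k$
has type $0$ too, and tightness follows. The $i$-mate $y_j-e_i$ of $y$ has the
neighbour $y_j\in W$, so it lies in $A$. By~(R1), so does the other $i$-mate
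$y_k-e_i$. Similarly $y_k-e_j\in A$. At most one of these two parents of $y_k$ is
an orphan, so $y_k$ links $A_k(Y)$ to $A_i(Y)$ or $A_j(Y)$.

Now~\eqref{tight} gives $\delta(Y)\le6\lambda\delta(Y)$, so $\delta(Y)=0$. This
contradicts~\eqref{positive}, and completes the proof of Proposition~\ref{goal}
and of Theorem~\ref{main}.\qed

\section{Concluding remarks}

The parity alternative really occurs on the grid. Let $c(l,m,n)=1$ if $3$ does
not divide $l+2m$, and $c(l,m,n)=0$ otherwise. Under the pseudometric
$|c(y)-c(z)|$, every pair is sent to distance $0$ by some translation $e_k$, yet
$\rho=1$ everywhere. This answers~\cite[Question~9.2]{Mil}, which asks whether
$\inf\rho$ can be positive in a contractive grid.

Now reset $c$ to $0$ wherever $l+m+n$ is even. The grid is still contractive and
has diameter $1$, but it has no $2$-way subset of smaller diameter. So the
contraction property alone does not give the conclusion
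of~\cite[Proposition~5.1]{Mil}. In the arXiv version of that paper, parity
colourings fall under the case $i_1=i_2$ in the proof of Lemma~5.4, which is
treated there as immediate. We were not able to justify that step as it stands.
In our proof such colourings are handled by Section~7.

Conjecture~\ref{conj} remains open, as far as we know, even for three operators.
We have not tried to optimize the constant, but our method needs a gap between
scales, and so it leaves the following question untouched.

\begin{question}
Does Theorem~\ref{main} hold for every $\lambda<1$?
\end{question}

\end{document}
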